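\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,hmargin=28mm,vmargin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\Av}{\mathbb E}

\title[Canonical ampleness by trace normalization]
{A Short Proof of Canonical Ampleness for Hermitian Metrics with
Quasi-Negative Holomorphic Sectional Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wan's theorem that a compact K\"ahler manifold
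has ample canonical bundle whenever it carries a Hermitian metric of
quasi-negative Chern holomorphic sectional curvature. We divide the
Hermitian metric by its trace with respect to an auxiliary K\"ahler
metric. One integration by parts then gives the required curvature
estimate. It also singles out an auxiliary equation whose admissible
solutions are automatically K\"ahler.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Negative holomorphic sectional curvature constrains a metric only along
complex curves, whereas positivity of the canonical bundle is a
statement about volume forms. For K\"ahler metrics, the passage from
the first to the second is due to Wu and Yau \cite{WY16} on projective
manifolds and to Tosatti and Yang \cite{TY17} in general. Diverio and
Trapani \cite{DT19} and Wu and Yau \cite{WY16b} showed that it suffices
for the curvature to be \emph{quasi-negative}: nonpositive everywhere,
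and negative in all directions at one point.

Yang and Zheng \cite[Conjecture~1.1(b)]{YZ19} conjectured that a
quasi-negative Hermitian metric on a compact complex manifold has the
same effect, curvature being that of the Chern connection. On K\"ahler
manifolds, Tang \cite{Tang26} obtained nefness from nonpositivity, and
Qin and Tian \cite{QT26} treated constant negative curvature by means
of an integrated Chern--Lu identity. Wan then settled the conjecture
for all K\"ahler manifolds.

\begin{theorem}[{\cite[Theorem~1.1]{Wan26}}]\label{thm:main}
Let $h$ be a Hermitian metric, not necessarily K\"ahler, on a compact
K\"ahler manifold $M$. If the Chern holomorphic sectional curvature of
$h$ is quasi-negative, then $K_M$ is ample, and so $M$ is projective.
\end{theorem}

The strictly negative case also follows from the recent work on
Kobayashi's conjecture by extremal discs \cite{OAI26,Zhang26,QT26b}.
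That method starts from a bound for the derivatives of all holomorphic
discs centered at a point. Quasi-negativity does not supply such a
bound in any evident way, and Wan's is the only earlier proof of
Theorem~\ref{thm:main} known to us.

General results on rational curves reduce the theorem to the inequality
$\int_Mc_1(K_M)^n>0$, where $n=\dim M$. We use the same reduction as
Wan. His proof of the inequality has four parts. He derives the
integrated Chern--Lu identity by a cancellation of torsion terms. He
solves an $(n-1)$-Hessian equation, and shows that its solution is
positive definite by a zero-direction lemma and a continuity argument.
He absorbs the resulting gradient terms by a second integral
computation. Finally, he integrates a differential inequality for the
volume polynomial.

Our purpose is to give a simpler proof of this inequality. Suppose that
the holomorphic sectional curvature of $h$ is at most $-\kappa$, where
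$\kappa\geq0$ is a function. Let $g$ be any K\"ahler metric, with form
$\omega$, and put $u=\tr_gh$. We work with the metric $h/u$, whose
trace is $1$, and obtain
\begin{equation}\label{eq:intro}
 \int_M\kappa u\,\omega^n
 \leq-2\int_M\bigl\langle\Ric(\sqrt u\,\omega^n),\,h/u\bigr\rangle_g
 \,\omega^n .
\end{equation}
No torsion appears in the proof, and there are no gradient terms to
absorb. In view of \eqref{eq:intro}, the volume form to prescribe is
$\sqrt u\,\omega^n$. It is the geometric mean of the Monge--Amp\`ere
form $\omega^n$ of \cite{WY16} and the Hessian form $u\,\omega^n$ of
\cite{Wan26}. Unlike the Hessian form, it vanishes when a single
eigenvalue of $\omega$ does. The corresponding equation is therefore
posed on the positive cone, and the standard existence theorem for
concave equations yields a K\"ahler metric directly. That theorem
involves no curvature assumption, and takes the place of the Hessian
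existence theorem quoted in \cite{Wan26}. The volume bound then follows
from H\"older's and Jensen's inequalities.

The idea of putting $u$ into the auxiliary equation is Wan's. The
divergence formula in Lemma~\ref{lem:div} is a linear form of the
identity of Qin and Tian; compare \cite[Proposition~3.3]{Wan26}. The
averaging is Berger's \cite{Berger66}, and the use of uniform integral
bounds on potentials to exploit negativity on a small set comes from
\cite{DT19,WY16b}. The new points are the normalization $h/u$, the
inequality \eqref{eq:intro}, and the choice of equation.

Section~\ref{sec:conv} sets up the notation and recalls two elementary
facts. Inequality \eqref{eq:intro} is proved in
Section~\ref{sec:integral}, and Theorem~\ref{thm:main} in
Section~\ref{sec:canonical}.

\section{Curvature conventions and averaging}\label{sec:conv}

Let $M$ be compact and connected, of complex dimension $n$. We identify
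a real $(1,1)$-form $a=\ii\,a_{i\bar j}\,dz^i\wedge d\bar z^j$ with the
Hermitian form $a(\xi)=a_{i\bar j}\xi^i\bar\xi^j$, and write $\omega_h$
for the form of a metric $h$. Put $dd^c=\ii\,\partial\bar\partial$. A
positive volume form $\mu$ with density $F$ in holomorphic coordinates
has Ricci form $\Ric(\mu)=-dd^c\log F$. This form represents
$-2\pi c_1(K_M)$, and $\Ric(e^v\mu)=\Ric(\mu)-dd^cv$.

The Chern curvature and holomorphic sectional curvature of $h$ are
\begin{equation}\label{eq:curv}
 R^h_{i\bar jk\bar l}
 =-\partial_i\partial_{\bar j}h_{k\bar l}
  +h^{p\bar q}\,\partial_ih_{k\bar q}\,\partial_{\bar j}h_{p\bar l},
 \qquad
 H_h(\xi)=\frac{R^h(\xi,\bar\xi,\xi,\bar\xi)}{h(\xi)^2}.
\end{equation}
The function
\[
 \kappa(x)=-\max\{H_h(\xi):0\neq\xi\in T^{1,0}_xM\}
\]
is continuous. Quasi-negativity means that $\kappa\geq0$ and
$\kappa\not\equiv0$. We use the curvature of $h$ only through the
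following classical consequence.

\begin{lemma}\label{lem:curve}
If $f$ is a holomorphic immersion of an open subset of $\mathbb C$ into
$M$, then
\[
 \partial_z\partial_{\bar z}\log h(f')\geq\kappa(f)\,h(f').
\]
\end{lemma}

\begin{proof}
Near a given point $z_0$, take coordinates on $M$ in which
$f(z)=(z-z_0,0,\dots,0)$ and $(h_{i\bar j})$ is diagonal at the origin.
There \eqref{eq:curv} gives
\[
 \partial_1\partial_{\bar1}h_{1\bar1}
 =-R^h_{1\bar11\bar1}
  +\sum_p\frac{|\partial_1h_{1\bar p}|^2}{h_{p\bar p}}
 \geq\kappa\,h_{1\bar1}^2
  +\frac{|\partial_1h_{1\bar1}|^2}{h_{1\bar1}}.
\]
Dividing by $h_{1\bar1}$ proves the claim.
\end{proof}

Given a K\"ahler metric $g$ and real $(1,1)$-forms $a,b$, we write, in
a $g$-unitary frame,
\[
 \tr_ga=\sum_ia_{i\bar i},\qquad
 \langle a,b\rangle_g=\sum_{i,j}a_{i\bar j}b_{j\bar i},\qquad
 \Delta_gv=\tr_gdd^cv.
\]
Let $\Av$ denote integration over the unit sphere of $\mathbb C^n$
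against the invariant measure of total mass $n(n+1)$. Berger's
averaging rests on the moment formula
\begin{equation}\label{eq:moment}
 \Av\bigl[\xi^i\bar\xi^m\xi^j\bar\xi^l\bigr]
 =\delta_{im}\delta_{jl}+\delta_{il}\delta_{jm}.
\end{equation}
In a $g$-unitary frame it gives
\begin{equation}\label{eq:product}
 \Av\bigl[a(\xi)\,b(\xi)\bigr]=\tr_ga\,\tr_gb+\langle a,b\rangle_g .
\end{equation}

\section{An integral inequality}\label{sec:integral}

Throughout this section, $g$ is an arbitrary K\"ahler metric on $M$,
with form $\omega$ and Levi-Civita connection $\nabla$. Normal
coordinates at $x$ are holomorphic coordinates centered at $x$ with
$g_{i\bar j}(x)=\delta_{ij}$ and $dg_{i\bar j}(x)=0$.

\subsection{A divergence formula}

For a $(1,0)$-form $\tau$, put
$\dv\tau=g^{i\bar m}\nabla_{\bar m}\tau_i$. The form
$(\dv\tau)\,\omega^n=-n\ii\,d(\tau\wedge\omega^{n-1})$ is exact, so its
integral is zero.

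\begin{lemma}\label{lem:div}
Let $k$ be a smooth real $(1,1)$-form, and define a $(1,0)$-form $\tau$
by $\tau_i=g^{j\bar l}(\nabla_ik_{j\bar l}+\nabla_jk_{i\bar l})$. At the
center of normal coordinates,
\[
 \dv\tau
 =\Av\bigl[\xi^i\bar\xi^m\xi^j\bar\xi^l\,
      \partial_i\partial_{\bar m}k_{j\bar l}\bigr]
  +2\langle\Ric(\omega^n),k\rangle_g .
\]
\end{lemma}

\begin{proof}
We have
$\nabla_ik_{j\bar l}=\partial_ik_{j\bar l}-\Gamma^p_{ij}k_{p\bar l}$.
At the center, $\Gamma^p_{ij}=0$ and
$\partial_{\bar m}\Gamma^p_{ij}=-R^g_{i\bar mj\bar p}$, so
\[
 \nabla_{\bar m}\nabla_ik_{j\bar l}
 =\partial_i\partial_{\bar m}k_{j\bar l}
  +\sum_pR^g_{i\bar mj\bar p}\,k_{p\bar l}.
\]
Contract this with the tensor \eqref{eq:moment}. The left side becomes
$\dv\tau$. Since $g$ is K\"ahler, both $\sum_iR^g_{i\bar ij\bar p}$ and
$\sum_iR^g_{j\bar ii\bar p}$ equal $\Ric(\omega^n)_{j\bar p}$. Each of
the two contractions of the curvature term is therefore
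$\langle\Ric(\omega^n),k\rangle_g$.
\end{proof}

\subsection{Normalizing the trace}

\begin{proposition}\label{prop:key}
Let $h$ be a Hermitian metric with $\kappa\geq0$. Put $u=\tr_gh$ and
$k=h/u$. Then
\[
 \int_M\kappa u\,\omega^n
 \leq-2\int_M\bigl\langle\Ric(\sqrt u\,\omega^n),k\bigr\rangle_g
 \,\omega^n .
\]
\end{proposition}

\begin{proof}
Take normal coordinates at a point and a unit vector
$\xi\in\mathbb C^n$. Along the line $z\mapsto z\xi$, consider the
positive function
\[
 F(z)=k_{j\bar l}(z\xi)\,\xi^j\bar\xi^l
     =\frac{h_{j\bar l}(z\xi)\,\xi^j\bar\xi^l}{u(z\xi)}.
\]
Any positive function satisfies
$F_{z\bar z}\geq F\,(\log F)_{z\bar z}$. Applying
Lemma~\ref{lem:curve} to the line, we find at $z=0$ that
\[
 \xi^i\bar\xi^m\xi^j\bar\xi^l\,\partial_i\partial_{\bar m}k_{j\bar l}
 =F_{z\bar z}
 \geq k(\xi)\bigl(\kappa u\,k(\xi)-(dd^c\log u)(\xi)\bigr).
\]
Now average over $\xi$. Use Lemma~\ref{lem:div} on the left, and
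\eqref{eq:product} with $\tr_gk=1$ on the right. The result is
\[
 \dv\tau-2\langle\Ric(\omega^n),k\rangle_g
 \geq\kappa u\bigl(1+\langle k,k\rangle_g\bigr)
  -\Delta_g\log u-\langle dd^c\log u,k\rangle_g .
\]
Since $2\Ric(\omega^n)-dd^c\log u=2\Ric(\sqrt u\,\omega^n)$ and
$\kappa\geq0$, it follows that
\[
 \dv\tau+\Delta_g\log u
 \geq\kappa u+2\bigl\langle\Ric(\sqrt u\,\omega^n),k\bigr\rangle_g
\]
at every point of $M$. The left side integrates to zero against
$\omega^n$.
\end{proof}

\section{Positivity of the canonical bundle}\label{sec:canonical}

From here on, $(M,\omega_0)$ is a compact K\"ahler manifold and $h$ has
quasi-negative holomorphic sectional curvature. If $n=1$, then
$2\pi\deg K_M=\int_M\kappa\,\omega_h>0$ and $K_M$ is ample, so let
$n\geq2$. Multiplying $h$ by a constant, we arrange that
$\Omega=\omega_h^n$ has total mass $1$. Put
\[
 \theta=-\Ric(\Omega),\qquad \alpha=[\theta]=2\pi c_1(K_M).
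\]

\subsection{Rational curves and nefness}

Here nef means that the first Chern class is a limit of K\"ahler
classes.

\begin{lemma}[{cf.~\cite[Theorem~1.1]{Tang26}}]\label{lem:nef}
There is no rational curve in $M$, and $K_M$ is nef.
\end{lemma}

\begin{proof}
Suppose that $f:\mathbb P^1\to M$ is holomorphic and nonconstant. By
Lemma~\ref{lem:curve}, the function $\log h(f')$ is subharmonic on
$\mathbb C$, with value $-\infty$ at the zeros of $f'$. It tends to
$-\infty$ at infinity, because $h(f')=O(|z|^{-4})$. This contradicts
the maximum principle.

Every compact K\"ahler manifold without rational curves has nef
canonical bundle. This combines two theorems. Ou
\cite[Theorem~1.1]{Ou25} proved that a compact K\"ahler manifold which
is not uniruled has pseudoeffective canonical bundle. Granting that
statement in lower dimensions, Cao and H\"oring
\cite[Theorem~1.3]{CH20} proved that a compact K\"ahler manifold whose
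canonical bundle is pseudoeffective but not nef contains a rational
curve.
\end{proof}

\subsection{The auxiliary equation}

We quote the following theorem of Phong and T\^o, which builds on the
estimates of Sz\'ekelyhidi \cite{Sze18}. It is the unbounded case of
their theory, stated for the cone $\Gamma=(0,\infty)^n$.

\begin{theorem}[{\cite[Theorem~1]{PT21}}]\label{thm:PT}
Let $f$ be a smooth symmetric function on $\Gamma$ such that
\begin{enumerate}
\item $f$ is concave and $\partial f/\partial\lambda_i>0$ for all $i$;
\item $f(\lambda)\to-\infty$ as $\lambda$ tends to a point of
$\partial\Gamma$;
\item $f(s\lambda)\to\infty$ as $s\to\infty$, for each
$\lambda\in\Gamma$;
\item $f(\lambda)\to\infty$ as $\lambda_n\to\infty$ with the other
variables fixed.
\end{enumerate}
Let $(M,h)$ be a compact Hermitian manifold, $\gamma$ a smooth positive
$(1,1)$-form, and $\psi$ a smooth real function. Then there are a
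smooth real function $\varphi$ and a constant $b$ such that
$\gamma+dd^c\varphi$ is positive and its eigenvalues $\lambda$ with
respect to $\omega_h$ satisfy $f(\lambda)=\psi+b$.
\end{theorem}

\begin{lemma}\label{lem:equation}
For every K\"ahler form $\gamma$ and smooth real function $v$, there
are a K\"ahler form $\omega\in[\gamma]$ and a constant $c>0$ such that
\[
 \sqrt{u}\,\omega^n=c\,e^v\Omega,\qquad u=\tr_\omega\omega_h .
\]
\end{lemma}

\begin{proof}
In terms of the eigenvalues $\lambda_i$ of $\omega$ with respect to
$\omega_h$, we have $u=\sum_i\lambda_i^{-1}$ and
$\omega^n=\lambda_1\cdots\lambda_n\,\Omega$. The equation thus reads
$f(\lambda)=2v+2\log c$, where
\[
 f(\lambda)=2\sum_i\log\lambda_i+\log\sum_i\lambda_i^{-1}
 =\log\sigma_n(\lambda)+\log\sigma_{n-1}(\lambda)
\]
and $\sigma_j$ is the $j$th elementary symmetric function. The second
expression gives (2) and (3). Put $p_i=\lambda_i^{-1}/u\in(0,1]$. Then
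$\partial f/\partial\lambda_i=(2-p_i)/\lambda_i\geq1/\lambda_i$, which
gives monotonicity and (4). The second derivative of $f$ in the
direction $(\lambda_1x_1,\dots,\lambda_nx_n)$ is
\[
 -2\sum_i(1-p_i)x_i^2-\Bigl(\sum_ip_ix_i\Bigr)^2\leq0,
\]
so $f$ is concave. Apply Theorem~\ref{thm:PT} with $\psi=2v$ and take
$\omega=\gamma+dd^c\varphi$.
\end{proof}

\subsection{Positive volume}

\begin{proposition}\label{prop:volume}
We have $\int_M\alpha^n>0$.
\end{proposition}

\begin{proof}
Let $0<t\leq1$. By Lemma~\ref{lem:nef} and the
$\partial\bar\partial$-lemma, there is a smooth function $v$ with
\[
 \gamma=\theta+t\omega_0+dd^cv>0,\qquad\max_Mv=0.
\]
Let $\omega$, $u$ and $c$ be given by Lemma~\ref{lem:equation}, and let
$g$ be the metric of $\omega$. All of these depend on $t$. Set
\[
 V(t)=\int_M\omega^n=\int_M(\alpha+t[\omega_0])^n .
\]

We first apply the curvature estimate. The equation gives
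\[
 -\Ric(\sqrt u\,\omega^n)=\theta+dd^cv\leq\gamma .
\]
The metric $k=h/u$ has $g$-trace $1$, so $0<k\leq g$ and
$\langle\gamma,k\rangle_g\leq\tr_g\gamma$. Proposition~\ref{prop:key}
therefore yields
\[
 \int_M\kappa u\,\omega^n
 \leq2\int_M(\tr_g\gamma)\,\omega^n
 =2n\int_M\gamma\wedge\omega^{n-1}
 =2n\int_M\omega^n .
\]
Substitute $\omega^n=c\,u^{-1/2}e^v\Omega$, cancel $c$, and use
$v\leq0$ on the right:
\[
 \int_M\kappa\,u^{1/2}e^v\,\Omega\leq2n\int_Mu^{-1/2}\,\Omega .
\]
By the Cauchy--Schwarz inequality,
\[
 \Bigl(\int_M\sqrt\kappa\,e^{v/2}\,\Omega\Bigr)^2
 \leq\int_M\kappa\,u^{1/2}e^v\,\Omega\,\int_Mu^{-1/2}\,\Omega
 \leq2n\Bigl(\int_Mu^{-1/2}\,\Omega\Bigr)^2 .
\]
The arithmetic--geometric mean inequality gives
$u\geq n(\omega^n/\Omega)^{-1/n}$. As $\Omega$ has mass $1$, H\"older's
inequality then gives
$\int_Mu^{-1/2}\,\Omega\leq n^{-1/2}V(t)^{1/(2n)}$. Hence
\begin{equation}\label{eq:volume}
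 V(t)\geq2^{-n}\Bigl(\int_M\sqrt\kappa\,e^{v/2}\,\Omega\Bigr)^{2n}.
\end{equation}

It remains to bound the last integral from below, uniformly in $t$.
Since $\gamma>0$, we have
$\Delta_{\omega_0}v\geq-\tr_{\omega_0}\theta-n$. Green's formula for
$\omega_0$, with a nonnegative Green function and applied at a maximum
point of $v$, shows that $\int_M|v|\,\omega_0^n$ is bounded
independently of $t$. Thus $\int_M\sqrt\kappa\,v\,\Omega\geq-C$ with
$C$ independent of $t$. Quasi-negativity gives
$m=\int_M\sqrt\kappa\,\Omega>0$. Jensen's inequality for the
probability measure $\sqrt\kappa\,\Omega/m$ now shows that
\[
 \int_M\sqrt\kappa\,e^{v/2}\,\Omega\geq m\,e^{-C/(2m)} .
\]
By \eqref{eq:volume}, $V(t)$ has a positive lower bound on $(0,1]$.
Let $t\to0$.
\end{proof}

\subsection{From positive volume to ampleness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $n=1$ was settled above. For $n\geq2$, the class $\alpha$ is
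nef by Lemma~\ref{lem:nef}, and $\int_M\alpha^n>0$ by
Proposition~\ref{prop:volume}. On a compact K\"ahler manifold, every
class with these two properties contains a K\"ahler current
\cite[Theorem~0.5]{DP04}. A line bundle whose class contains a K\"ahler
current is big \cite{JS93}. So $K_M$ is big and $M$ is Moishezon. A
K\"ahler Moishezon manifold is projective \cite{Moi67}. Finally, a
projective manifold with big canonical bundle and no rational curves
has ample canonical bundle \cite[Lemma~2.1]{DT19}, and $M$ has no
rational curves by Lemma~\ref{lem:nef}.
\end{proof}

\begin{remark}
Replacing $h$ by $e^wh$ changes its holomorphic sectional curvature by
a term involving $dd^cw$. After averaging, this contributes
$u\,\Delta_gw+\langle dd^cw,h\rangle_g$, multiplied by $e^w$. For
$w=-\log u$, the first term becomes a Laplacian and integrates to zero.
The second combines with $2\Ric(\omega^n)$. This factor $2$, which
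counts the two terms of \eqref{eq:moment}, is the source of the square
root in Lemma~\ref{lem:equation}.
\end{remark}

\end{document}
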